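# The absolute rate of Λ_b → J/ψ K Ξ and a ceiling on its leading-order chiral contribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing chiral unitary calculations of $\Lambda_b\to J/\psi K\Xi$ and $\Lambda_b\to J/\psi\,\eta\Lambda$ are given in arbitrary units and for particular fitted subtraction constants. We remove both limitations. Chiral symmetry fixes the leading production vertex, including its normalization, in terms of $\Lambda_b\to J/\psi\Lambda$. It also requires two pole terms that produce $K\Xi$ without rescattering. We then prove a closed-form ceiling on the unitarized S-wave amplitude that holds for all subtraction constants. With the Weinberg–Tomozawa interaction, rescattering from the contact vertex gives $\mathcal B(J/\psi K^+\Xi^-)/\mathcal B(J/\psi\Lambda)\le0.43\%$. Adding the pole terms, related by spin-flavor symmetry, raises this to $0.64\%$, of which at most $0.16\%$ lies at $K\Xi$ masses above 1.99 GeV. The LHCb value is $(1.17\pm0.16)\%$, so no choice of subtraction constants reconciles the leading-order description with the data.

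## I. Introduction

Unitarized chiral perturbation theory describes the $S=-1$ meson-baryon system near the $\bar KN$ threshold with little more than the Weinberg–Tomozawa (WT) interaction [1]. At higher energies the next-to-leading order (NLO) terms become important. The reaction $K^-p\to K\Xi$ has been used to fix them [2], but its cross sections mix isospin 0 and 1.

The decays of the $\Lambda_b$ into $J/\psi$ and a meson-baryon pair select $I=0$ [3]. Feijoo, Magas, Ramos and Oset [4] applied this to the $K\Xi$ and $\eta\Lambda$ final states. In their quark model the $K\Xi$ pair arises only from rescattering. For two fits, they found that its spectrum becomes small when the NLO terms are switched off. Updated spectra, with Born terms in the kernel, were given in Ref. [5]. The decay has since been observed by CMS [6] and by LHCb [7], who measure

$$
R\equiv\frac{\mathcal B(\Lambda_b\to J/\psi K^+\Xi^-)}{\mathcal B(\Lambda_b\to J/\psi\Lambda)}=(1.17\pm0.14\pm0.08)\%. \tag{1}
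$$

Later theoretical work has considered pentaquark signals in this mode [8] and its SU(3) relations to other three-body decays [9].

None of these calculations predicts the number in Eq. (1), because the production strength $V_p$ is left free. In addition, the decay amplitude depends on the subtraction constants of the loops, as Ref. [4] points out. Removing the NLO terms from a given fit therefore does not show that every leading-order model fails.

In this work we determine $V_p$ and bound the decay amplitude over all subtraction constants. The dominance of higher orders found in Ref. [4] then becomes an absolute inequality that can be tested against Eq. (1). For the vertex we use the soft-meson method of Callan and Treiman [10], in the form developed for heavy hadrons in Ref. [11]. We also use large-$N_c$ spin-flavor symmetry [12], which was applied to pion emission in $b\to c$ baryon decays in Ref. [13]. Writing a production amplitude as the scattering matrix acting on a real vector is standard [14], and so is the interplay between kernel and subtraction constants [15]. To our knowledge, the normalized vertex for these decays and the ceiling are new.

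Section II A derives the vertex and Sec. II B proves the ceiling. Section III evaluates it and compares it with experiment. Section IV contains our conclusions.

## II. Formalism

### A. The Λ_b → J/ψ M B vertex

Let $B$ and $\phi$ be the baryon and meson octet matrices, and let $T_j$ be the antitriplet of $b$ baryons, with $T_3=\Lambda_b$. The field $\xi=\exp(i\phi/\sqrt2f)$ transforms under chiral rotations as $\xi\to L\xi U^\dagger=U\xi R^\dagger$, and the baryons transform with $U$.

In the $b\to c\bar cs$ operators, and in the QCD penguin operators, the only factor that is not a chiral singlet is $\bar s_L$. The $J/\psi$ is a singlet. Without derivatives of $\xi$ or quark masses, the weak interaction can therefore enter only through the triplet $(\xi^\dagger)^i{}_3$. Since $3\otimes\bar3\otimes8$ contains one singlet, the leading Lagrangian with an antitriplet has a unique flavor structure,

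$$
\mathcal L=\bar B^{\,j}{}_i\,(\xi^\dagger)^i{}_3\;\mathcal O^\mu\,T_j\,\psi_\mu+{\rm h.c.} \tag{2}
$$

Here $\mathcal O^\mu$ is the most general Dirac structure, with complex coefficients. Factorization is not assumed.

For the $\Lambda_b$, the flavor factor expands as

$$
\bar B^{\,3}{}_i(\xi^\dagger)^i{}_3=-\sqrt{\tfrac23}\,\bar\Lambda-\frac{i}{\sqrt2f}\Big(\bar pK^++\bar nK^0+\tfrac23\bar\Lambda\eta\Big)+\dots \tag{3}
$$

The first term gives the amplitude $A$ of $\Lambda_b\to J/\psi\Lambda$. The second creates $K^-p$, $\bar K^0n$ and $\eta\Lambda$ with the same spin structure. We order the channels as $(\bar KN,\pi\Sigma,\eta\Lambda,K\Xi)$ and label each by its baryon. The contact amplitude for one charge state is then $V_ph_j$, with

$$
h=\big(1,\,0,\,\tfrac23,\,0\big),\qquad V_p=\frac{i\sqrt3}{2f}\,A. \tag{4}
$$

The zeros in $h$, obtained from a quark model in Refs. [3,4], are thus consequences of chiral symmetry. The $\eta\Lambda$ weight $\sqrt2/3$ of Ref. [5] results if the octet $\eta$ in Eq. (3) is replaced by a mixed one. We keep the octet field, as the WT kernel does. The rescattering kernel vanishes at the soft-meson point, so the matching in Eq. (4) does not depend on the subtraction constants.

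Two pole terms are of the same chiral order as Eq. (4). In the first, the weak vertex produces a virtual $\Lambda$, which emits the meson. Let $M$ be the invariant mass of the pair and $\mathbf p$ the meson momentum in the pair frame. This term adds $g_j\,\boldsymbol\sigma\cdot\mathbf p/(M-M_\Lambda)$ to $h_j$. Multiplying the $\Lambda$ coefficient in Eq. (3) by the usual $D$ and $F$ couplings gives, up to a common sign that will not matter,

$$
g=\tfrac13\,\big(D+3F,\;-2D,\;2D,\;D-3F\big). \tag{5}
$$

In the second pole term, the meson is emitted before the weak decay. The antitriplet has no axial coupling to itself in the heavy-quark limit [11], so the intermediate state is a sextet baryon. It is $\Sigma_b^{(*)}$ for $\pi\Sigma$, and $\Xi_b'$ or $\Xi_b^*$ for $K\Xi$. Strangeness and isospin forbid this term for $\bar KN$ and $\eta\Lambda$.

Chiral symmetry does not fix the weak sextet amplitude, but spin-flavor symmetry [12] does at zero recoil. In that limit the weak transition acts as a one-body operator $\mathcal W=s^\dagger\mathcal O\,b$. The axial current $\mathcal G^i$ for $K^+$ emission is $s^\dagger\sigma^iu$, and the one for pion emission involves only $u$ and $d$. Both commute with $\mathcal W$, so

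$$
\langle B|\mathcal W\mathcal G^i|\Lambda_b\rangle=\langle B|\mathcal G^i\mathcal W|\Lambda_b\rangle,\qquad B=\Sigma,\Xi. \tag{6}
$$

Among ground-state baryons, only the sextet can be inserted on the left and only the $\Lambda$ on the right. The two poles therefore have equal residues, while their energy denominators have opposite signs.

We assume that this equality persists at finite recoil, with the spins in the two rest frames related by a pure boost. Section III also gives the result without the sextet term. The tree amplitude becomes

$$
\big(h_j+g_j\,\boldsymbol\sigma\cdot\mathbf V_j\big)V_p,\qquad
\mathbf V_j=\frac{\mathbf p}{M-M_\Lambda}-\frac{\mathbf k}{k^0+\Delta_j}. \tag{7}
$$

Here $(k^0,\mathbf k)$ is the meson momentum in the $\Lambda_b$ frame and $\Delta_j$ is the sextet–$\Lambda_b$ mass difference. The last term is present only for $j=\Sigma,\Xi$. At zero recoil $\mathbf k=\mathbf p$, and the two $K\Xi$ poles cancel to about 10%.

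To project on the S wave, take the $z$ axis along the flight direction of the pair. Let $p_\psi$ be the $J/\psi$ momentum in the $\Lambda_b$ frame, $u=p_\psi/M$ and $w=\sqrt{1+u^2}$. If $\omega_j$ is the meson energy in the pair frame, then $k^0=w\omega_j+up_j\cos\theta$ and $k_z=u\omega_j+wp_j\cos\theta$. The angular average of $\mathbf V_j$ is $-\lambda_j\hat{\mathbf z}$, where

$$
\lambda_j=\frac{u\,\omega_jL_j-w\,p_j\,(L_j-1)/z_j}{w\omega_j+\Delta_j},\qquad
z_j=\frac{up_j}{w\omega_j+\Delta_j},\qquad L_j=\frac{\operatorname{artanh}z_j}{z_j}. \tag{8}
$$

For the two helicities of the pair, the S-wave weights are

$$
h^\pm=\big(1,\;\pm|g_\Sigma|\lambda_\Sigma,\;\tfrac23,\;\pm|g_\Xi|\lambda_\Xi\big). \tag{9}
$$

The spinor of the outgoing baryon supplies a further factor $N_j=\sqrt{(E_j+M_j)/2M_j}$. S-wave rescattering conserves the helicity, so the rate is an average of the rates for $h^+$ and $h^-$ with positive weights.

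We write the full S-wave amplitude for one charge state as $V_pN_jm_j$. With $p_0$ the $J/\psi$ momentum in the two-body decay, the widths are

$$
\Gamma_0=\frac{M_\Lambda\,p_0}{2\pi M_{\Lambda_b}}\overline{|A|^2},\qquad
\frac{d\Gamma_j}{dM}=\frac{M_j\,p_\psi\,p_j}{(2\pi)^3M_{\Lambda_b}}\,\overline{|V_p|^2}\,N_j^2|m_j|^2 .
$$

Any dependence of $V_p$ on $M$ is of higher order, and we neglect it, as in Refs. [3–5]. The weak amplitude then cancels in the ratio:

$$
\frac1{\Gamma_0}\frac{d\Gamma_j}{dM}=\kappa\,\rho_j|m_j|^2,\qquad
\kappa=\frac{3}{4\pi f^2}\frac{M}{M_\Lambda}\frac{p_\psi}{p_0},\qquad
\rho_j=\frac{(E_j+M_j)\,p_j}{8\pi M}. \tag{10}
$$

### B. Rescattering for arbitrary subtraction constants

We use the on-shell scheme of Ref. [4], in which the tree amplitude is multiplied by $1+tG=(1-vG)^{-1}$. The $I=0$ states are the normalized sums of the corresponding terms of ${\rm Tr}(B\phi)$, with multiplicities $n=(2,3,1,2)$. In this basis the WT kernel is

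$$
v_{ij}=-\frac{N_iN_j}{2f^2}W_{ij},\qquad W_{ij}=C_{ij}\Big(M-\frac{M_i+M_j}2\Big),
$$

$$
C=\begin{pmatrix}3&\sqrt{3/2}&3/\sqrt2&0\\ \sqrt{3/2}&4&0&\sqrt{3/2}\\ 3/\sqrt2&0&0&3/\sqrt2\\ 0&\sqrt{3/2}&3/\sqrt2&3\end{pmatrix}. \tag{11}
$$

Above the $K\Xi$ threshold all four channels are open. Unitarity then gives $N_j^2G_j=\rho_j(r_j-i)$. The real numbers $r_j$ contain all dependence on the regularization, and we leave them arbitrary.

Define

$$
\mathcal F_j=\sqrt{n_j\rho_j}\,m_j,\qquad H_j=\sqrt{n_j}\,h_j,\qquad
\mathcal K_{ij}=\frac{\sqrt{\rho_i\rho_j}}{N_iN_j}\,v_{ij}.
$$

The rescattering equation reads $\mathcal F=\sqrt\rho\,H+\mathcal K(r-i)\mathcal F$, where $\rho$ and $r$ are diagonal matrices. For an invertible kernel it is equivalent to

$$
(\mathcal K^{-1}-r+i)\,\mathcal F=y,\qquad y=\mathcal K^{-1}\sqrt\rho\,H. \tag{12}
$$

The subtraction constants now appear only on the diagonal of the matrix on the left.

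Let $\tilde y$ be the three-vector $(y_j)$ and $b$ the three-vector $\big((\mathcal K^{-1})_{j\Xi}\big)$, both with $j\ne\Xi$. Set

$$
a=\sqrt{y_\Xi^2+\tfrac14(b\cdot\tilde y)^2}.
$$

**For every real symmetric invertible kernel, every real $h$ and all real $r_j$,**

$$
\boxed{\;|\mathcal F_\Xi|\le\Phi\equiv\frac{a\,(2+b^2)+\sqrt{a^2b^4+b^2(1+b^2)\,\tilde y^2}}{2(1+b^2)}\;} \tag{13}
$$

To prove this, let $X$ be the real symmetric $3\times3$ block of $\mathcal K^{-1}-r$ that excludes $K\Xi$, and let $d$ be the remaining diagonal element. Define $\zeta=(X+i)^{-1}b$. Eliminating the other three channels from Eq. (12) gives

$$
\mathcal F_\Xi=\frac{y_\Xi-\zeta\cdot\tilde y}{d+i-b\cdot\zeta}, \tag{14}
$$

where the dot product involves no complex conjugation.

The imaginary part of $\zeta^\dagger b=\zeta^\dagger(X+i)\zeta$ gives $-{\rm Im}(b\cdot\zeta)=|\zeta|^2$. This has two consequences. First, the denominator in Eq. (14) has modulus at least $1-{\rm Im}(b\cdot\zeta)\ge1$. Second,

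$$
\zeta=-\tfrac i2\,b+e,\qquad |e|=\tfrac12|b|. \tag{15}
$$

It is therefore enough to show, for every real $\alpha$, that

$$
J\equiv{\rm Re}\big[e^{i\alpha}(y_\Xi-\zeta\cdot\tilde y)\big]+\Phi\,{\rm Im}(b\cdot\zeta)\le\Phi .
$$

We have $J=y_\Xi\cos\alpha-{\rm Re}\big[\zeta\cdot(e^{i\alpha}\tilde y+i\Phi b)\big]$. Put $Q^2=\tilde y^2+\Phi^2b^2$ and assume $Q>0$, since otherwise the claim is immediate. Equation (15) and the Cauchy–Schwarz inequality give

$$
J\le y_\Xi\cos\alpha-\frac{b\cdot\tilde y}2\sin\alpha-\frac{\Phi b^2}2+\frac{|b|}2\sqrt{Q^2+2\Phi\,(b\cdot\tilde y)\sin\alpha}.
$$

By concavity, the square root is at most $Q+\Phi(b\cdot\tilde y)\sin\alpha/Q$. Hence

$$
J\le y_\Xi\cos\alpha-\frac{b\cdot\tilde y}2\Big(1-\frac{\Phi|b|}Q\Big)\sin\alpha-\frac{\Phi b^2}2+\frac{|b|Q}2
\le a-\frac{\Phi b^2}2+\frac{|b|Q}2, \tag{16}
$$

where the last step uses $0\le\Phi|b|/Q\le1$. Finally, $\Phi$ in Eq. (13) is the larger root of

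$$
\big[\Phi(1+b^2/2)-a\big]^2=\tfrac14\,b^2Q^2,
$$

and the bracket is nonnegative there. The right side of Eq. (16) thus equals $\Phi$, which completes the proof.

The bound holds at each mass separately, so it also covers energy-dependent subtractions. Above the $K\Xi$ threshold, relabeling gives the same result for any other channel. For an NLO kernel, Eq. (13) involves the low-energy constants but no subtraction constant.

We can also bound the effect of a correction to the kernel. Let $\mathcal K=\mathcal K_0(1+\mathcal E)$, where $\mathcal K_0$ is the WT kernel and $\|\mathcal E\|\le\varepsilon<1$ in operator norm. With $y$ and $\Phi$ computed from $\mathcal K_0$, the rescattering equation becomes

$$
(\mathcal K_0^{-1}-r+i)\mathcal F=y+\delta,\qquad
\delta=\mathcal E(1+\mathcal E)^{-1}(\mathcal K_0^{-1}\mathcal F-y).
$$

The inverse of the matrix on the left has norm at most 1. Hence $|\mathcal F|\le|y|+|\delta|$ and $|\mathcal F_\Xi|\le\Phi+|\delta|$. Let $\tau=\varepsilon/(1-\varepsilon)$ and $\nu\ge\|\mathcal K_0^{-1}\|$. Then $|\delta|\le\tau(\nu|\mathcal F|+|y|)$, and for $\tau\nu<1$ we obtain

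$$
|\mathcal F_\Xi|\le\Phi+\frac{\tau(1+\nu)}{1-\tau\nu}\,|y|. \tag{17}
$$

## III. Results

No parameter is fitted. We take $f=0.110$ GeV, $D=0.80$, $F=0.46$ and the following masses, in GeV:

- $(M_N,M_\Sigma,M_\Lambda,M_\Xi)=(0.939,\,1.193,\,1.116,\,1.318)$,
- $(m_\pi,m_K,m_\eta)=(0.138,\,0.496,\,0.548)$,
- $M_{\Lambda_b}=5.620$, $m_\psi=3.097$, $\Delta_\Sigma=0.21$ and $\Delta_\Xi=0.33$.

For the WT kernel only two linear systems are needed, $Wx=H$ and $Wc=(0,0,0,1)^T$. In terms of their solutions,

$$
y_j=-\frac{2f^2x_j}{\sqrt{\rho_j}},\qquad b_j=-\frac{2f^2c_j}{\sqrt{\rho_j\rho_\Xi}}.
$$

As an example, at $M=2.260$ GeV and for the contact vertex one has, in GeV units,

$$
\begin{aligned}
x&=(0.3061,\,-0.0874,\,0.1258,\,-0.0604),\\
c&=(-0.1494,\,0.0003,\,0.2262,\,0.1765),\\
\rho&=(3.331,\,3.745,\,3.200,\,3.071)\times10^{-2}.
\end{aligned}
$$

These give $\Phi=0.0128$. The bound is not far from attainable. Sending $r_\Sigma,r_\Lambda\to\infty$, choosing $X_{NN}=1$ and making the denominator of Eq. (14) imaginary gives $|\mathcal F_\Xi|=0.0108$.

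By Eq. (10), the ceiling on the normalized $K^+\Xi^-$ spectrum is $\kappa\Phi^2/2$. To integrate it we set $M=(1.814+0.709\sin^2\varphi)$ GeV and apply the six-point midpoint rule in $\varphi\in[0,\pi/2]$, which is adequate to about 5% of the result. The last four points cover $M>1.99$ GeV, and we denote that part of the rate by $R_>$.

Table I lists the ingredients. Case I uses the contact vertex alone, which is the mechanism of Ref. [4]. Case II uses the weights $h^-$ of Eq. (9), the helicity with the larger ceiling.

**Table I.** Evaluation of Eq. (13) for the WT kernel, in GeV units. Spectra are $10^3\,\Gamma_0^{-1}d\Gamma/dM$, and $\nu$ is the Frobenius norm of $\mathcal K_0^{-1}$.

| $M$ | 1.826 | 1.918 | 2.077 | 2.260 | 2.419 | 2.511 |
|---|---|---|---|---|---|---|
| integration weight | 0.048 | 0.131 | 0.179 | 0.179 | 0.131 | 0.048 |
| $\kappa$ | 24.5 | 24.2 | 22.8 | 19.3 | 13.1 | 4.68 |
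| $10^2\rho_\Xi$ | 0.538 | 1.555 | 2.415 | 3.071 | 3.511 | 3.731 |
| $b^2$ | 1.202 | 0.263 | 0.0932 | 0.0433 | 0.0261 | 0.0203 |
| I: $10^2a$ | 3.03 | 1.61 | 1.105 | 0.838 | 0.697 | 0.636 |
| I: $10^3\tilde y^2$ | 6.79 | 4.94 | 3.15 | 2.06 | 1.50 | 1.28 |
| **I: $K^+\Xi^-$ ceiling** | 35.2 | 11.3 | 4.02 | 1.59 | 0.65 | 0.18 |
| $\lambda_\Sigma$ | 0.356 | 0.331 | 0.281 | 0.211 | 0.130 | 0.044 |
| $\lambda_\Xi$ | 0.381 | 0.349 | 0.291 | 0.216 | 0.132 | 0.044 |
| II: $10^2a$ | 4.16 | 2.12 | 1.376 | 0.982 | 0.768 | 0.657 |
| II: $10^3\tilde y^2$ | 8.95 | 6.33 | 3.84 | 2.37 | 1.63 | 1.31 |
| **II: $K^+\Xi^-$ ceiling** | 54.9 | 16.8 | 5.63 | 2.05 | 0.77 | 0.19 |
| $K^+\Xi^-$, $\Lambda$ pole alone | 0.09 | 1.73 | 4.80 | 6.67 | 5.74 | 2.25 |
| $\nu$ | | | 0.67 | 0.47 | 0.37 | 0.33 |
| II: $\eta\Lambda$ ceiling | | | 24.7 | 10.9 | 4.6 | 1.2 |
| $\eta\Lambda$, $\Lambda$ pole | | | 68 | 73 | 57 | 21 |

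The higher partial waves in Eq. (7) do not interfere with the S wave in the mass distribution. They add $\kappa\rho_\Xi g_\Xi^2$ times the angular variance of $\mathbf V_\Xi$. This variance is below 0.01 at the six masses, and $\int\kappa\rho_\Xi\,dM=0.33$, so they add at most about 0.01% to $R$. If the sextet term is dropped, the $\Lambda$ pole instead contributes an uncancelled P wave, which is also listed in Table I. The integrated results are in Table II.

**Table II.** Leading-order ceilings, valid for all subtraction constants.

| Production vertex | $R$ | $R_>$ |
|---|---|---|
| contact term (case I) | $\le0.43\%$ | $\le0.11\%$ |
| contact term and both poles (case II) | $\le0.64\%$ | $\le0.16\%$ |
| contact term and $\Lambda$ pole | $\le0.74\%$ | $\le0.40\%$ |
| LHCb [7] | $(1.17\pm0.16)\%$ | see text |

The measured rate exceeds the ceiling of case I by a factor 2.7. It exceeds that of case II by more than three experimental standard deviations.

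The gap is wider at high mass. LHCb compares its $K\Xi$ distribution with phase space and reports no structure in it, but does not quote a partial rate. A phase-space distribution has 83% of its events above 1.99 GeV, which would give $R_>\simeq(0.97\pm0.13)\%$. This is six times the ceiling of case II.

Equation (17) turns the comparison into a constraint on the interaction. For $\varepsilon=0.15$, the four high-mass entries of case II become 21.4, 7.9, 3.0 and 0.8, so that $R_>\le0.6\%$. Suppose that the spectrum follows phase space and is due to S-wave rescattering from the leading vertex. Then the terms beyond WT must exceed 15% of the WT kernel, in the norm $\|\mathcal E\|$, somewhere above 1.99 GeV. This holds whatever the subtraction constants are.

The $\eta\Lambda$ channel behaves differently, since its $\Lambda$ pole has no sextet partner. Above 1.99 GeV, the S wave gives at most 0.7% of $\Gamma_0$, while the tree-level P wave gives 3.4%. At leading order this part of the spectrum is therefore mostly P wave, a component absent from Refs. [4,5]. It must be separated before the decay is used to constrain the S-wave interaction. Similar care is needed for $K\Xi$ if the cancellation in Eq. (7) is poor at finite recoil. The $\Lambda$ pole alone peaks near 2.3 GeV, where Ref. [4] finds its NLO structure.

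Equations (13) and (17) are exact within the on-shell scheme. The numbers in Table II bound the leading-order prediction and are not bounds on the full QCD rate. Their sensitivity to the inputs is as follows.

1. A smaller $f$ lowers the ceilings, roughly as $f^2$.
2. A mass dependence of $|V_p|^2$ multiplies the spectra directly. For $\mathcal O^\mu\propto\gamma^\mu(1-\gamma_5)$, the spin sum is proportional to $[P\cdot P_b+2(P\cdot q)(P_b\cdot q)/m_\psi^2]/M$, where $P$, $P_b$ and $q$ are the pair, $\Lambda_b$ and $J/\psi$ momenta. This factor lowers the ceilings by a factor of two to three. Form factors growing toward zero recoil would raise them.
3. The mixed-$\eta$ weight $\sqrt2/3$, which is a higher-order change of the vertex, raises case II to about $R\le1.1\%$ and $R_>\le0.3\%$. The high-mass comparison survives this change, but the comparison of total rates does not.

The measured rate alone does not identify the missing contribution. It could come from the NLO kernel, from the S-wave Born terms emphasized in Ref. [5], from corrections to the vertex, or from rescattering in other waves and channels.

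## IV. Conclusions

We have derived the leading $\Lambda_b\to J/\psi MB$ vertex from chiral symmetry. Its contact term has the weights $(1,0,2/3,0)$, and its previously unknown strength is $\overline{|V_p|^2}=3\overline{|A|^2}/4f^2$, where $A$ is the $\Lambda_b\to J/\psi\Lambda$ amplitude. The $K\Xi$ state is also produced directly, through two pole terms that largely cancel in the spin-flavor limit.

We have proved a ceiling, Eq. (13), that removes the subtraction constants from the unitarized amplitude. For the WT interaction, the leading-order rate is at most $0.64\%$ of that of $\Lambda_b\to J/\psi\Lambda$, compared with the measured $(1.17\pm0.16)\%$. The need for terms beyond leading order, seen in Ref. [4] for two fits and in arbitrary units, thus holds in absolute terms for every choice of subtraction constants.

The most useful further measurement is the S-wave $K\Xi$ rate above 2 GeV. There the leading order can supply no more than $0.16\%$ of the $J/\psi\Lambda$ rate, and a measured value would constrain the NLO constants through Eq. (13).
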